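\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cond}[2]{\medskip\noindent\textbf{#1} \textit{(#2)}.}

\begin{document}

\title[Lower deviations in FPP with long-range correlations]{The time constant and sharp lower deviations in first passage percolation with long-range correlations}
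\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first passage percolation on $\Z^d$, $d\geq3$, when travel is free on a level set of the Gaussian free field or on the vacant set of random interlacements. We prove that the time constant is continuous in the level. In particular it vanishes at the critical point. For $d\geq4$ every deviation below the time constant is exponentially unlikely. For $d=3$ we determine the logarithmic asymptotics of all lower deviations, in all directions: the speed is $n/\log n$, and the rate is given by a multi-scale variational formula in terms of the time constants at lower levels. Along the axes and diagonals the formula reduces to a convex envelope.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The time constant}
Attach a random weight $t_x\in[0,1]$ to each $x\in\Z^d$. The passage time of a nearest-neighbor path $\gamma$ and the first passage percolation (FPP) distance are
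\[
t(\gamma)=\sum_{\{y,z\}\in\gamma}\frac{t_y+t_z}{2},\qquad d^\omega(x,y)=\inf_{\gamma:\,x\leftrightarrow y}t(\gamma).
\]
Summing over the vertices of $\gamma$ instead changes $d^\omega$ by at most one and does not affect our results. Points of $\R^d$ appearing in $d^\omega$ are rounded to a nearest lattice point. For ergodic weights, $d^\omega(0,nx)/n$ converges to a deterministic limit, the time constant. For independent weights it is positive exactly when the zero weights are strictly subcritical, and it is continuous in the law of the weights, see \cite{Ke}.

We are interested in the following two strongly correlated models on $\Z^d$, $d\ge3$. Each has a level $s$, a critical level $s_*$ and a constant $\kappa$.
\begin{itemize}
\item[(GFF)] $t_x=1_{\{\phi_x<s\}}$, $s\in\R$, where $\phi$ is the Gaussian free field whose covariance is the Green function of the discrete-time simple random walk. Here $s_*=h_*$ is the percolation threshold of the sets $\{\phi\geq h\}$, and $\kappa=1/2$.
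\item[(RI)] $t_x=1_{\{x\in\mathcal I^{u}\}}$ with $u=s^2$, $s>0$, where $\mathcal I^u$ is the random interlacement set of \cite{Sz10}. Here $s_*=\sqrt{u_*}$, where $u_*$ is the percolation threshold of the vacant set, and $\kappa=1$.
\end{itemize}
We write $\PP^s$ for the law and $\mu_s(x)$ for the time constant.

Andres and Pr\'evost \cite[Theorems 1.2 and 2.2, Section 4.3]{AP} proved, given the sharpness results \cite{DGRS,DGRST}, that $\mu_s(x)=0$ for $s<s_*$ and $\mu_s(x)>0$ for $s>s_*$. They left the critical case open. For $s>s_*$ and $\delta>4$ they also showed that there is \emph{some} $a>0$ with
\begin{equation}\label{eq:AP}
\PP^s\big(d^\omega(0,nx)\leq an\big)\leq C\exp\big(-cn/(\log n)^{\delta1_{d=3}}\big).
\end{equation}
Our first result settles the critical case and, for $d\geq4$, extends \eqref{eq:AP} to all $a$ below the time constant.

\begin{theorem}\label{thm:A}
Consider {\rm(GFF)} or {\rm(RI)} with $d\geq3$, and let $x\in\Z^d\setminus\{0\}$. The function $s\mapsto\mu_s(x)$ is continuous, and
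\[
\mu_s(x)>0\quad\text{if and only if}\quad s>s_*.
\]
If $d\geq4$ and $0<a<\mu_s(x)$, then $-\frac1n\log\PP^s(d^\omega(0,nx)\leq an)$ converges to a limit in $(0,\infty)$.
\end{theorem}

\subsection{Lower deviations in dimension three}
It was conjectured in \cite[Remark 4.3]{AP} that for $d=3$ the right power of the logarithm in \eqref{eq:AP} is one. This is the behavior of connection probabilities, whose exact exponential order was found by Goswami, Rodriguez and Severo \cite{GRS} for (GFF), and by Goswami, Rodriguez and Shulzhenko \cite{GRSh} for (RI). The strongest earlier result on FPP that we know of is due to Pr\'evost \cite{Pr}. For (RI) and the distance $d^\omega(N)$ from $0$ to the complement of the Euclidean ball of radius $N$, he showed that $\frac{\log N}{N}\log\PP^s(d^\omega(N)\le aN)$ tends to $-\frac\pi3(s-s_*)^2$ when first $N\to\infty$ and then $a\to0$. He noted that the method should extend to (GFF), and raised the question of the value for fixed $a>0$. We find the rate for every $a>0$, in both models.

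A \emph{cascade} of depth $K\geq1$ for $x\in\R^3$ is a finite rooted tree with all its leaves in generation $K$, labelled as follows. Each vertex $\iota$ carries a vector $v_\iota\in\R^3$. The root carries $x$, and the vector of a vertex which is not a leaf is the sum of the vectors of its children. Each vertex other than the root also carries a number $\lambda_\iota\geq0$, and $\Lambda_\iota$ is the sum of these numbers along the path from the root to $\iota$. With the convention $\mu_r=0$ for all $r\leq s_*$, and $|\cdot|$ the Euclidean norm, the \emph{time} and the \emph{energy} of the cascade are
\[
\sT_s=\sum_{\iota\text{ leaf}}\mu_{s-\Lambda_\iota}(v_\iota),\qquad \sH=K\sum_{\iota\neq\text{root}}\lambda_\iota^2\,|v_\iota| .
\]
For $a\ge0$ we set
\begin{equation}\label{eq:I}
I_s(x,a)=\inf\{\sH:\ \text{cascades for $x$, of any depth, with }\sT_s\leq a\}.
\end{equation}
Generation $k$ describes the directions taken by a path at scale $n^{1-(k-1)/K}$, and the amounts by which the field is lowered around the path at that scale.

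\begin{theorem}\label{thm:B}
Consider {\rm(GFF)} or {\rm(RI)} with $d=3$. For all $s>s_*$, $x\in\R^3\setminus\{0\}$ and $a>0$,
\begin{align}
\lim_{n\to\infty}\frac{\log n}{n}\log\PP^s\big(d^\omega(0,nx)\leq an\big)&=-\frac{\kappa\pi}{3}\,I_s(x,a),\label{eq:LD}\\
\lim_{N\to\infty}\frac{\log N}{N}\log\PP^s\big(d^\omega(N)\leq aN\big)&=-\frac{\kappa\pi}{3}\inf_{|y|=1}I_s(y,a).\label{eq:LDball}
\end{align}
The function $I_s(x,\cdot)$ is convex and has the following properties.
\begin{itemize}
\item[(a)] $I_s(x,a)>0$ if and only if $a<\mu_s(x)$.
\item[(b)] $I_s(x,a)\to(s-s_*)^2|x|$ as $a\to0$.
\item[(c)] If $x$ is a multiple of $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$, then on $(0,\infty)$ the function $I_s(x,\cdot)$ coincides with the largest convex minorant of
\[
j(a)=|x|\min\{\lambda^2:\lambda\geq0,\ \mu_{s-\lambda}(x)\leq a\},\qquad a\ge0.
\]
\end{itemize}
\end{theorem}

In other directions we do not know whether cascades of bounded depth suffice in \eqref{eq:I}.

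We comment on the proofs and on what they borrow. For Theorem~\ref{thm:A} we use a binary renormalization with sprinkling, as in \cite{PT,AP}. We run it on balls of the norm $\mu_s$, so that almost nothing is lost in the constant. Started from scale $L_0$, it needs a total sprinkling of order $L_0^{-(d-2)/2}$ only, and such a change of level cannot make an unlikely event at scale $L_0$ likely. This gives continuity. Change of measure arguments of this type are familiar in near-critical Gaussian percolation, see e.g.\ \cite{DM}.

The lower bound in \eqref{eq:LD} comes from tilting the field on tubes as in \cite{GRS,GRSh}, here on a nested family of tubes. For the upper bound we separate local fluctuations from a slowly varying local level, an idea of Sznitman \cite{Sz15,Sz17} which is also used in \cite{GRS,Pr}. For fixed $a>0$ a capacity estimate is no longer enough to conclude. One has to know how much a function of given Dirichlet energy can shorten a degenerate Finsler metric. This deterministic problem is solved in Proposition~\ref{prop:det}, which is the main step. We split the energy into frequency bands and remove one band at a time. A decomposition of a logarithmic energy over scales was used for a different line tension problem by Conti, Garroni and M\"uller \cite{CGM}.

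Section~\ref{sec:FPP} treats the time constant under general conditions \textbf{C1}--\textbf{C3}, and Section~\ref{sec:3d} treats dimension three under additional conditions \textbf{C4}--\textbf{C6}. In Section~\ref{sec:ex} we check all six conditions for our two models. The letters $c,C$ denote positive constants which can change from line to line. They may depend on parameters that have been fixed, but never on the scales.

\section{First passage percolation up to the time constant}\label{sec:FPP}

\subsection{Results}
Let $d\geq3$, let $J$ be an open interval, and let $(\PP^s)_{s\in J}$ be probability measures on $\Omega=\R^{\Z^d}$. We fix a non-decreasing $f:\R\to[0,1]$ and put $t_x=f(\omega_x)$. A box is a set $Q(y,R)=\{z\in\Z^d:|z-y|_\infty\leq R\}$, and $Q(R)=Q(0,R)$. In all our conditions the constants are required to be uniform when the levels range over a compact subset of $J$.

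\cond{C1}{Symmetry and monotonicity} Each $\PP^s$ is invariant under the isometries of $\Z^d$ and ergodic under the group of translations, and $\PP^s$ is stochastically increasing in $s$.

\cond{C2}{Change of level} For $N\ge1$, the law of $\omega_{|Q(N)}$ under $\PP^r$ has a density with respect to its law under $\PP^s$, whose second moment is at most $\exp(C(r-s)^2N^{d-2})$.

\cond{C3}{Decoupling} Let $N\ge1$ and $\eta,\delta\in(0,1]$. If $g_1,g_2:\Omega\to[0,1]$ are decreasing and supported on subsets of $Q(N)$ at $\ell^\infty$-distance at least $\eta N$, then
\[
\EE^{s+\delta}[g_1g_2]\leq\EE^s[g_1]\,\EE^s[g_2]+C\eta^{-C}\exp\big(-c\eta^{C}\delta^2N^{d-2}\big).
\]

It matters that the prefactor in \textbf{C3} does not grow with $N$, unlike the one in the usual decoupling inequalities \cite{PR,PT}.

Since $d^\omega(x,y)\leq|x-y|_1$, condition \textbf{C1} and the subadditive ergodic theorem give a seminorm $\mu_s$ on $\R^d$, non-decreasing in $s$, such that
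\begin{equation}\label{eq:shape}
\max_{z\in Q(N)}|d^\omega(0,z)-\mu_s(z)|=o(N)\qquad\PP^s\text{-a.s.}
\end{equation}
By symmetry and convexity, $\mu_s(e_1)|v|_\infty\leq\mu_s(v)\leq\mu_s(e_1)|v|_1\le|v|_1$. So $\mu_s$ is either zero or a norm.

\begin{theorem}\label{thm:gen}
Assume {\bf C1}--{\bf C3}. Then $s\mapsto\mu_s(x)$ is continuous on $J$ for all $x\in\R^d$. Moreover, let $\mu_s\neq0$, $\eps>0$, and $\beta\in(0,1]$ with $\beta<d-2$. There are $s'<s$ and $c>0$ such that for all large $R$ and all $r\geq s'$,
\begin{equation}\label{eq:apriori}
\PP^{r}\big(\exists z\in\Z^d:\ \mu_s(z)\geq R,\ d^\omega(0,z)\leq(1-\eps)R\big)\leq\exp(-cR^\beta).
\end{equation}
\end{theorem}

\subsection{Renormalization}
Fix $s$ with $\mu_s\ne0$ and write $\|\cdot\|=\mu_s$. Fix $\beta$ as above and $\eps\in(0,1/6)$. Choose $\alpha\in(0,1)$ with $(C+2)\alpha\leq d-2-\beta$, where $C$ is the constant in \textbf{C3} for a compact neighborhood of $s$. For a large real number $L_0$ let
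\[
\rho_k=\eps L_02^{(1-\alpha)k},\qquad L_{k+1}=2L_k+6\rho_k.
\]
The ratio $L_k/L_0$ does not depend on $L_0$, and
\begin{equation}\label{eq:scales}
L_{k+1}\leq3L_k,\qquad 2^kL_0\leq L_k\leq(1+C_\alpha\eps)2^kL_0 .
\end{equation}
For $y\in\Z^d$ let $T_k(y)$ be the least passage time of a path from $\{\|\cdot-y\|\leq\rho_k\}$ to $\{\|\cdot-y\|\geq L_k\}$. It only depends on the weights in $\{\|\cdot-y\|\leq L_k+1\}$. Let $T_k(y;y')\in[T_k(y),\infty]$ be the same quantity for paths avoiding $\{\|\cdot-y'\|\leq L_k+\rho_k\}$. Finally let $G_k$ be a maximal $\rho_k$-separated subset of $\{z\in\Z^d:\|z\|\leq L_{k+1}\}$, for the norm $\|\cdot\|$. Then $|G_k|^2\leq A4^{dk}$ with $A$ independent of $L_0$ and $k$. We claim that
\begin{equation}\label{eq:split}
T_{k+1}(0)\geq\min_{y_1,y_2\in G_k}\big(T_k(y_1)+T_k(y_2;y_1)\big).
\end{equation}
Indeed, take a path as in the definition of $T_{k+1}(0)$, and choose $y_1\in G_k$ within $\rho_k$ of its starting point. Then $\|y_1\|\leq3\rho_k$. Let $z$ be the vertex following the last visit to $\{\|\cdot-y_1\|\leq L_k+\rho_k\}$, and choose $y_2\in G_k$ within $\rho_k$ of $z$. Then $\|y_2\|\leq L_k+6\rho_k$, so the path ends at distance at least $L_k$ from $y_2$. The parts of the path before and after $z$ give \eqref{eq:split}.

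\subsection{Proof of Theorem~\ref{thm:gen}}
Let $b$ and $D$ be large constants, to be chosen in this order and independently of $L_0$. Put $\delta=L_0^{-(d-2)/2}$ and
\[
s_k=s-\delta-D\delta\sum_{i\geq k}2^{-\alpha i},\qquad b_k=\frac{b\,2^{(\beta-1)k}}{L_0},\qquad Z_k=\EE^{s_k}\big[e^{-b_kT_k(0)}\big].
\]
The two terms on the right of \eqref{eq:split} are increasing functions of $\omega$. They are supported in $Q(N)$ with $N=C2^kL_0$, on sets at distance at least $\eta N$ with $\eta=c\eps2^{-\alpha k}$. We apply \textbf{C3} with sprinkling $s_{k+1}-s_k=D\delta2^{-\alpha k}$, and then Jensen's inequality with the exponent $b_{k+1}/b_k=2^{\beta-1}\leq1$. By the choice of $\alpha$ we get, for large $L_0$,
\[
Z_{k+1}\leq A4^{dk}\Big(Z_k^{2^\beta}+C2^{Ck}\exp\big(-cD^22^{\beta k}\big)\Big),
\]
where $c,C$ do not depend on $b$, $D$ or $L_0$. Define
\[
a_0=1-3\eps,\qquad a_{k+1}=a_k-\frac{\log(2A4^{dk})}{b\,2^{\beta(k+1)}} .
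\]
Choose $b$ so that $a_k\geq1-4\eps$ for all $k$. Then choose $D$ so that $C2^{Ck}\exp(-cD^22^{\beta k})\leq\exp(-b2^{\beta(k+1)})$ for all $k$. By induction,
\begin{equation}\label{eq:Zk}
Z_k\leq\exp(-a_kb2^{\beta k})
\end{equation}
holds for all $k$ as soon as it holds for $k=0$.

By \eqref{eq:shape} and the triangle inequality, the event $\{T_0(0)\leq(1-2\eps)L_0\}$ has $\PP^s$-probability tending to zero as $L_0\to\infty$. It is supported on $Q(CL_0)$, and $(s-s_0)^2L_0^{d-2}$ does not depend on $L_0$. By \textbf{C2} and the Cauchy--Schwarz inequality, its $\PP^{s_0}$-probability also tends to zero. Hence $Z_0\leq e^{-b(1-2\eps)}+o(1)$, and \eqref{eq:Zk} holds for all $k$ and all $L_0\geq L_*$, for some $L_*$. Markov's inequality and monotonicity give
\[
\PP^r\big(T_k(0)\leq(1-5\eps)2^kL_0\big)\leq\exp(-\eps b2^{\beta k})\qquad\text{for }r\geq s-L_0^{-(d-2)/2}.
\]
By \eqref{eq:scales}, every $R\geq L_*$ equals $L_k$ for some $k$ and some $L_0\in[L_*,3L_*]$. This proves \eqref{eq:apriori} with $s'=s-(3L_*)^{-(d-2)/2}$ and with $(5+C_\alpha)\eps$ in place of $\eps$, which is enough.

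From \eqref{eq:apriori} we get $\mu_{s'}\geq(1-\eps)\mu_s$, so $\mu$ is left-continuous at $s$. If $\mu_s=0$ this is clear by monotonicity. Finally, for $x\in\Z^d$, subadditivity gives $\mu_s(x)=\inf_n\inf_R\frac1n\EE^s[d^\omega_R(0,nx)]$, where $d^\omega_R$ only uses paths in $Q(R)$ and $R\geq n|x|_\infty$. These expectations are continuous in $s$ by \textbf{C2}. Thus $s\mapsto\mu_s(x)$ is upper semicontinuous and non-decreasing, hence right-continuous. Continuity extends to $x\in\R^d$ because the $\mu_s$ are homogeneous and uniformly Lipschitz. \qed

\section{Sharp lower deviations in dimension three}\label{sec:3d}

\subsection{Results}
In this section $d=3$. We write $\av_B\psi$ for the average of $\psi$ over $B$, and
\[
\cE(\psi)=\frac16\sum_{\{y,z\}:\,y\sim z}(\psi(y)-\psi(z))^2 .
\]
Minima involving $\cE$ are taken over the completion of the finitely supported functions for the norm $\cE^{1/2}$. We suppose given a constant $\kappa>0$ and, for each box $B$, a random variable $\hat s_B$, which we call the local level of $B$.

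\cond{C4}{Local equilibrium} For $\eps>0$ there are $M_\eps,c>0$ with the following property. Let $L\geq M_\eps$, and let $B_i=Q(y_i,L)$ be finitely many boxes with $y_i\in\Z^3$ and $|y_i-y_j|_\infty\geq M_\eps L$ for $i\ne j$. For all levels $r_i$ and decreasing events $A_i$ supported on $B_i$,
\[
\PP^s\Big(\bigcap_i\big(A_i\cap\{\hat s_{B_i}\geq r_i+\eps\}\big)\Big)\leq\prod_i\big(\PP^{r_i}(A_i)+e^{-cL}\big)^c.
\]

\cond{C5}{Cost of lowering the level} For finitely many boxes $B_i$ and $\lambda_i>0$ with $s-\lambda_i\in J$,
\[
\PP^s\big(\hat s_{B_i}\leq s-\lambda_i\ \forall i\big)\leq\exp\big(-\kappa\min\{\cE(\psi):\av_{B_i}\psi\geq\lambda_i\ \forall i\}\big).
\]

\cond{C6}{Tilting} Fix $r<s$ in $J$. For each finitely supported $\psi:\Z^3\to[0,s-r]$ there is a probability measure $\QQ^\psi$ whose relative entropy with respect to $\PP^s$ is at most $\kappa\cE(\psi)$. For each $R$, the total variation distance between the laws of $\omega_{|Q(y,R)}$ under $\QQ^\psi$ and under $\PP^{s-\psi(y)}$ tends to zero with $\max_{z\sim z'}|\psi(z)-\psi(z')|$, uniformly in $y$ and $\psi$.

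\begin{theorem}\label{thm:gen3}
Assume {\bf C1}--{\bf C6}, and that $s_*:=\sup\{r\in J:\mu_r=0\}$ belongs to $J$. Then all the conclusions of Theorem~\ref{thm:B} hold for every $s>s_*$ in $J$.
\end{theorem}

For the rest of the section we fix $s>s_*$ and $x\ne0$. Note that $\mu_{s_*}=0$ by Theorem~\ref{thm:gen}.

\subsection{The rate function}
For $\theta\geq0$ let $\Phi_\theta(r,x)$ be the infimum of $\sH+\theta\sT_r$ over all cascades for $x$. For $V:\R\times\R^3\to[0,\infty)$ define
\[
\cT_KV(z,v)=\inf\Big\{\sum_i\big(V(z-\lambda_i,v_i)+K\lambda_i^2|v_i|\big):\ \lambda_i\geq0,\ \sum_iv_i=v\Big\},
\]
where the sums are finite. Unfolding the definition gives
\begin{equation}\label{eq:dp}
(\cT_K)^KV(z,x)=\inf\Big\{\sH+\sum_{\iota\text{ leaf}}V(z-\Lambda_\iota,v_\iota):\text{ cascades of depth $K$ for }x\Big\}.
\end{equation}

\begin{lemma}\label{lem:rate}
The function $I_s(x,\cdot)$ is convex, non-increasing, bounded by $(s-s_*)^2|x|$, and satisfies {\rm(a)--(c)}. Moreover,
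\begin{equation}\label{eq:dual}
I_s(x,a)=\max_{\theta\geq0}\big(\Phi_\theta(s,x)-\theta a\big)\quad\text{for }a>0,\qquad\text{and}\qquad\lim_{\eps\downarrow0}\Phi_\theta(s-\eps,x)=\Phi_\theta(s,x).
\end{equation}
\end{lemma}

\begin{proof}
Cascades with a single edge give $I_s(x,\cdot)\leq j\le(s-s_*)^2|x|$. Replacing each non-root vertex $\iota$ by a chain of $m$ vertices labelled $(v_\iota,\lambda_\iota/m)$ multiplies the depth by $m$, and preserves time and energy. So any two cascades can be given the same depth. Multiplying their vectors by $p$ and $1-p$ and merging their roots, we see that the set of pairs $(\sT_s,\sH)$ is convex. Hence $I_s(x,\cdot)$ is convex. As $\Phi_\theta(s,x)=\inf_{a\geq0}(I_s(x,a)+\theta a)$, a supporting line at $a$ gives the first claim in \eqref{eq:dual}.

Let $q(r)=\inf_{v\neq0}\mu_r(v)/\mu_s(v)$. By Theorem~\ref{thm:gen}, $q(r)\to1$ as $r\uparrow s$. Multiply all the $\lambda_\iota$ of a cascade by $1+\sqrt\eps$. For every $\Lambda\ge0$ we have $\mu_{s-(1+\sqrt\eps)\Lambda}\leq\mu_{s-\eps-\Lambda}/q(s-\eps-\sqrt\eps)$, as one sees by treating $\Lambda\geq\sqrt\eps$ and $\Lambda<\sqrt\eps$ separately. Therefore $\Phi_\theta(s-\eps,x)\le\Phi_\theta(s,x)\leq(1+o(1))\Phi_\theta(s-\eps,x)$, which is the second claim.

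Now let $\mathsf n\leq|\cdot|$ be a seminorm and let $W\geq0$. If $V(r,v)\geq W(r)\mathsf n(v)$ for all $r,v$, then $\cT_KV(r,v)\geq\inf_{\lambda\ge0}(W(r-\lambda)+K\lambda^2)\mathsf n(v)$. We iterate this and use $K\sum_{k=1}^K\lambda_k^2\geq(\sum_k\lambda_k)^2$. By \eqref{eq:dp}, if $\mu_r\geq W(r)\mathsf n$ for all $r\le s$, then
\begin{equation}\label{eq:1d}
\Phi_\theta(s,x)\geq\mathsf n(x)\inf_{\lambda\geq0}\big(\theta W(s-\lambda)+\lambda^2\big).
\end{equation}
With $\mathsf n=\mu_s/\sqrt3$ and $W=\sqrt3q$ we get $\Phi_\theta(s,x)\geq(1-o(1))\theta\mu_s(x)$ as $\theta\to0$. Together with $j(\mu_s(x))=0$, this gives (a). With $\mathsf n=|\cdot|$ and $W(r)=\mu_r(e_1)/\sqrt3$, the right side of \eqref{eq:1d} tends to $(s-s_*)^2|x|$ as $\theta\to\infty$. This gives (b).

For $x$ as in (c), the average of the linear isometries of $\Z^3$ fixing $x$ is the orthogonal projection on $\R x$. By convexity of $\mu_r$ we may therefore take $\mathsf n(v)=|v\cdot x|/|x|$ and $W(r)=\mu_r(x)/|x|$. Then \eqref{eq:1d} gives $\Phi_\theta(s,x)\geq\inf_a(j(a)+\theta a)$. So on $(0,\infty)$ the convex function $I_s(x,\cdot)\leq j$ lies above every affine minorant of $j$, which proves (c).
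\end{proof}

\subsection{Proof of the lower bound in \eqref{eq:LD}}
Fix a cascade of depth $K$ with $\sT_s<a$. Removing subtrees if necessary, we may assume that no $v_\iota$ is zero. Let
\[
m=\lfloor(n/\log n)^{1/K}\rfloor,\qquad N_k=nm^{1-k},\qquad A=2+\sum_\iota|v_\iota|,
\]
so that $N_{K+1}\geq\log n$ and $K\log m\sim\log n$.

We construct polygonal paths from $0$ to $nx$. The segments of generation one have increments $N_1v_\iota$, where $\iota$ runs through the children of the root. A segment $S$ of generation $k<K$ and type $\iota$ has increment $N_kv_\iota$. We cut it into $m$ equal parts, and replace each part by consecutive segments with increments $N_{k+1}v_{\iota'}$, where $\iota'$ runs through the children of $\iota$. These segments are the children of $S$. There are $m^{k-1}$ segments of each type in generation $k$.

For a segment $S$ of generation $k$ and type $\iota$ define on $\Z^3$
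\[
\chi_S=1\wedge\frac{\log_+(N_k/\operatorname{dist}(\cdot,S))}{\log(m/A)},\qquad\psi_S=\lambda_\iota\chi_S+\max_{S'\text{ child of }S}\psi_{S'},
\]
where the maximum is zero if $k=K$. The Dirichlet integral of $\chi_S$ over $\R^3$ equals $2\pi N_k|v_\iota|/\log(m/A)+O(N_k/\log^2m)$. Since $\chi_S$ only varies at distance at least $N_{k+1}\to\infty$ from $S$, comparison with this integral gives
\[
\cE(\chi_S)\leq(1+o(1))\frac\pi3\frac{KN_k|v_\iota|}{\log n}.
\]
By induction, $\psi_S$ vanishes at distance more than $N_k$ from $S$. By the choice of $A$, we have $\chi_S=1$ within distance $N_{k+1}+1$ of each child of $S$. So the gradients of the two terms of $\psi_S$ have disjoint supports. Let $\psi=(s-s_*)\wedge\max_S\psi_S$, with the maximum over generation one. The energy of a maximum is at most the sum of the energies, and hence
\begin{equation}\label{eq:energy}
\cE(\psi)\leq\frac\pi3(\sH+o(1))\frac n{\log n}.
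\end{equation}
The gradient of $\psi$ tends to zero uniformly. Within distance two of a segment of generation $K$ and type $\iota$ we have $s-\psi\leq r_\iota:=(s-\Lambda_\iota)\vee s_*$.

Let $\eps>0$. Choose $b\geq1/\eps$ and then $R$ such that, for each leaf $\iota$, the bounded increasing local function $g_\iota=(d^\omega_R(0,bv_\iota)-b\mu_{r_\iota}(v_\iota))_+$ satisfies $\EE^{r_\iota}[g_\iota]\leq\eps b$. Cut the segments of generation $K$ into pieces with increments $bv_\iota$. There are at most $n/b$ pieces of each type, and the remainders have total length $o(n)$. By \textbf{C6} and monotonicity, for large $n$ the translate of $g_\iota$ attached to any piece has $\QQ^\psi$-expectation at most $2\eps b$. Rounding costs $O(1)$ per piece. By the triangle inequality, the $\QQ^\psi$-expectation of $(d^\omega(0,nx)-n\sT_s)_+$ is at most $C\eps n$ for large $n$, where $C$ only depends on the cascade.

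Thus the event $E_n=\{d^\omega(0,nx)\leq an\}$ satisfies $\QQ^\psi(E_n)\to1$. The entropy inequality $\log\PP^s(E_n)\geq-(\kappa\cE(\psi)+\log2)/\QQ^\psi(E_n)$ and \eqref{eq:energy} give $\liminf\frac{\log n}n\log\PP^s(E_n)\geq-\frac{\kappa\pi}3\sH$. We optimize over the cascade and use that $I_s(x,\cdot)$ is continuous on $(0,\infty)$. \qed

\subsection{A deterministic estimate}
By a \emph{metric} we mean a Borel function $F:\R^3\times\R^3\to[0,\infty)$ which is a seminorm in its second variable. Let $D(F)$ be the infimum of the $F$-length $\int F(\gamma,\dot\gamma)$ over polygonal paths $\gamma$ from $0$ to $nx$.

\begin{lemma}\label{lem:cover}
Suppose that $F'\leq F$ outside finitely many closed cubes $\Delta_i$, and that $F'(y,v)\leq m_i|v|$ for $y\in\Delta_i$. Then $D(F')\leq D(F)+\sum_im_i\operatorname{diam}\Delta_i$.
\end{lemma}

\begin{proof}
Follow a given path until it meets one of the cubes, go straight to its last point in that cube, and repeat with the remaining cubes. Each cube is used at most once.
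\end{proof}

Let $\psi:\Z^3\to\R$ be finitely supported. Let $\bar\psi$ be its extension which is constant on the unit cubes centered at lattice points, and let $\tilde\psi=\bar\psi*1_{[-1/2,1/2]^3}$ be its trilinear interpolation. By Jensen's inequality, $\int|\nabla\tilde\psi|^2\leq6\cE(\psi)$. With $p_t(y)=(4\pi t)^{-3/2}e^{-|y|^2/4t}$ we set $\psi^\ell=p_{\ell^2}*\tilde\psi$ for $\ell\geq1$. The Sobolev inequality $\|\psi\|_6^2\leq C\cE(\psi)$ and H\"older's inequality give, for all $y$,
\begin{equation}\label{eq:sob}
\psi^\ell(y)^2+(\av_{Q(y,2\ell)}\psi)^2\leq C\cE(\psi)/\ell.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $A,\ell\geq1$. For $y\in\ell\Z^3$ put $\operatorname{osc}(y)=\sup_{|z-y|\leq A\ell}|\psi^\ell(z)-\av_{Q(y,2\ell)}\psi|$. Then $\sum_y\operatorname{osc}(y)^2\leq C_A\cE(\psi)/\ell$.
\end{lemma}

\begin{proof}
Both terms in $\operatorname{osc}(y)$ are integrals of $\bar\psi$ against probability densities bounded by $C_Aq_y$, where $q_y=\ell^{-3}e^{-|\cdot-y|/\ell}$. So $\operatorname{osc}(y)^2\leq C_A\iint(\bar\psi(z+h)-\bar\psi(z))^2q_y(z)q_y(z+h)\,dz\,dh$. It remains to use $\sum_yq_y(z)q_y(z+h)\leq C\ell^{-6}e^{-|h|/2\ell}$ and $\int(\bar\psi(z+h)-\bar\psi(z))^2dz\leq C(1+|h|)^2\cE(\psi)$.
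\end{proof}

For $1\le\ell\leq N$ put $m(\xi)=e^{-\ell^2|\xi|^2}-e^{-N^2|\xi|^2}$. Writing $\mathcal F$ for the Fourier transform, define the energy of $\psi$ between these scales by
\[
E_{\ell,N}=(2\pi)^{-3}\int m(\xi)|\xi|^2|\mathcal F\tilde\psi(\xi)|^2d\xi.
\]
For any increasing sequence $(\ell_k)$ the multipliers telescope, so $\sum_kE_{\ell_k,\ell_{k+1}}\leq6\cE(\psi)$.

\begin{lemma}\label{lem:trace}
Let $\nu$ be a finite measure on $\R^3$ which gives mass at most $2\Theta r$ to every ball of radius $r\in[\ell,N]$. Then, with an absolute constant $C$,
\[
\int(\psi^\ell-\psi^N)^2d\nu\leq\Theta\Big(\frac{\log(N/\ell)}{2\pi}+C\Big)E_{\ell,N}.
\]
\end{lemma}

\begin{proof}
Put $\chi=\psi^\ell-\psi^N$ and $G=\int_{\ell^2}^{N^2}p_t\,dt$. Then $\mathcal F\chi=m\mathcal F\tilde\psi$ and $\mathcal FG=m/|\xi|^2$. We pair $\chi$ with the measure $\chi\nu$ and apply the Cauchy--Schwarz inequality on the Fourier side:
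\[
\Big(\int\chi^2d\nu\Big)^2\leq E_{\ell,N}\iint G(y-z)\chi(y)\chi(z)\,\nu(dy)\nu(dz)\leq E_{\ell,N}\|G*\nu\|_\infty\int\chi^2d\nu.
\]
The kernel $G$ is radially decreasing and $G(0)\le C/\ell$. So the ball of radius $N$ around $y$ contributes to $G*\nu(y)$ at most
\[
\Theta\int_\R G(re_1)\,dr+2\Theta\ell G(0)\leq\Theta\int_{\ell^2}^{N^2}\frac{dt}{4\pi t}+C\Theta.
\]
The rest contributes at most $C\Theta$, since $G(z)\leq CN^{-1}e^{-c|z|^2/N^2}$ for $|z|\geq N$.
\end{proof}

Let $w(z)=z_+\wedge1$ and $M\geq2$. We call $V:\R\times\R^3\to[0,\infty)$ \emph{$M$-regular} if $V(z,v)$ is a seminorm in $v$, is non-decreasing in $z$, and satisfies
\[
V(z,v)\leq Mw(z)^2|v|,\qquad V(bz,v)\leq b^MV(z,v)\quad\text{for all }b\geq1.
\]
Such a function is continuous. The operator $\cT_K$ preserves $M$-regularity. For the last inequality this is seen by replacing each $\lambda_i$ by $b\lambda_i$. From now on
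\[
L=\lfloor\log^2n\rfloor.
\]

\begin{prop}\label{prop:det}
Let $V_0$ be $M$-regular, let $\eps,\eta\in(0,1)$, and put $U_0(z,v)=V_0(z,v)+\eta w(z)^2|v|$. There is $K\geq1$ with the following property. For all $z_0\in\R$ and $\alpha>0$, the metric $F_0(y,v)=U_0(z_0-\psi^L(y),v)$ satisfies
\[
D(F_0)\geq n\big((\cT_K)^KV_0(z_0-2\eps,x)-(1+3\eta)\alpha-o(1)\big)
\]
as $n\to\infty$, uniformly over finitely supported $\psi$ with $\cE(\psi)\leq\frac\pi3\alpha n/\log n$.
\end{prop}

The Euclidean term in $U_0$ forces near-geodesics to be almost straight wherever the metric is almost constant. This will let us use Lemma~\ref{lem:trace} with $\Theta$ close to one.

\begin{proof}
In this proof $C$ depends only on $M$ and $\eta$, while the terms $o(n)$ may depend on all fixed parameters. We will choose $\delta\in(0,1/10)$ small and then $K$ large. For $0\leq k\leq K$ let
\begin{gather*}
\sigma=\eps/K,\qquad\ell_k=L(n/L)^{k/K},\qquad\eta_k=\frac\eta{1+k/K},\qquad V_k=(\cT_K)^kV_0,\\
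U_k(z,v)=V_k(z,v)+\eta_kw(z)^2|v|,\qquad F_k(y,v)=U_k\big(z_0-k\sigma-\psi^{\ell_k}(y),v\big).
\end{gather*}
We have $w(z)\leq w(z-\lambda)+|\lambda|$ and $1/\eta_{k+1}=1/\eta_k+1/(\eta K)$. By the Cauchy--Schwarz inequality, $\eta_{k+1}w(z)^2\leq\eta_kw(z-\lambda)^2+\eta K\lambda^2$. With the definition of $\cT_K$, and monotonicity when $\lambda<0$, this gives
\begin{equation}\label{eq:HJ}
U_{k+1}(z,v)\leq U_k(z-\lambda,v)+(1+\eta)K\lambda^2|v|\qquad\text{for all }\lambda\in\R.
\end{equation}

Fix $k<K$. We compare $D(F_{k+1})$ with $D(F_k)$. Write $\ell=\ell_k$, $N=\ell_{k+1}$, $E_k=E_{\ell,N}$ and
\[
\zeta=z_0-k\sigma-\psi^N,\qquad\chi=\psi^\ell-\psi^N.
\]
Then $F_k=U_k(\zeta-\chi,\cdot)$, $F_{k+1}=U_{k+1}(\zeta-\sigma,\cdot)$, $\log(N/\ell)\leq(\log n)/K$ and $E_k=o(n)$. Let $\bar\chi$ be $\chi$ truncated at $\pm\delta(\zeta\vee\sigma)$, and consider the intermediate metric
\[
F=U_k(\zeta-\bar\chi,\cdot).
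\]

Tile $\R^3$ by cubes $\Delta$ of side $N$ centered at $N\Z^3$. Let $\Delta^+$ be the $AN$-neighborhood of $\Delta$, where $A=A(M,\eta)$ is fixed in Step 2. Call $\Delta$ \emph{rough} if the oscillation of $\zeta$ on $\Delta^+$ exceeds $\delta\sigma$, and \emph{smooth} otherwise. By Lemma~\ref{lem:osc}, the diameters of the rough cubes add up to $O(\cE(\psi))=o(n)$. For smooth $\Delta$ put $z_\Delta=\sigma\vee\sup_\Delta\zeta$.

\smallskip
\emph{Step 1: the truncation is cheap.} We have $F\leq F_k$ outside the bounded set $X=\{\chi>\delta(\zeta\vee\sigma)\}$. If $\Delta$ is smooth, then
\begin{equation}\label{eq:smooth}
F(\cdot,v)\leq Cz_\Delta^2|v|\ \text{ on }\Delta,\qquad\chi\geq\delta z_\Delta/2\ \text{ on }X\cap\Delta.
\end{equation}
We cover $X\cap\Delta$ as in Frostman's lemma. Consider the half-open dyadic subcubes of $\Delta$ of side at least $\ell$, including $\Delta$. Mark one point of $X$ in each smallest subcube which meets $X$. Among the measures on the marked points giving each subcube a mass at most its side, let $\nu_\Delta$ have maximal total mass. By maximality, each marked point lies in a subcube whose mass equals its side. The maximal subcubes with this property are disjoint and cover $X\cap\Delta$, and their sides add up to $\nu_\Delta(\Delta)$.

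The sum $\nu$ of the $\nu_\Delta$ over smooth cubes gives mass at most $Cr$ to each ball of radius $r\in[\ell,N]$. We apply Lemma~\ref{lem:cover} to the rough cubes and these covers, and then use \eqref{eq:smooth} and Lemma~\ref{lem:trace}:
\begin{equation}\label{eq:step1}
D(F)-D(F_k)\leq C\sum_{\Delta\text{ smooth}}z_\Delta^2\nu(\Delta)+o(n)\leq\frac C{\delta^2}\int\chi^2d\nu+o(n)\leq\frac{CE_k\log n}{\delta^2K}+o(n).
\end{equation}

\smallskip
\emph{Step 2: near-geodesics of $F$ are almost straight.} Let $\gamma$ be a polygonal path from $0$ to $nx$ of $F$-length at most $D(F)+1$. Call $\Delta$ \emph{active} if it is smooth and $\sup_\Delta\zeta>\sigma$. Let $\nu'$ be the arc length measure of $\gamma$, restricted to the active cubes. We claim that for large $n$,
\begin{equation}\label{eq:straight}
\nu'(B)\leq2(1+C\delta)r\quad\text{for each closed ball $B$ of radius }r\in[\ell,N].
\end{equation}
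We may assume that $B$ meets $\gamma$ and an active cube $\Delta$. On $\Delta^+$ we have $|\zeta-\bar\chi-z_\Delta|\leq3\delta z_\Delta$. Put $z=(1-3\delta)z_\Delta$ and $W=w(z)^2\geq\sigma^2/4$. By regularity,
\[
U_k(z,\cdot)\leq F\leq(1+C\delta)U_k(z,\cdot)\quad\text{on }\Delta^+.
\]
Let $\gamma'$ be the arc of $\gamma$ between its first and last points in $B$, let $v$ be its increment, and let $|\gamma'|$ be its Euclidean length. We can replace $\gamma'$ by its chord, so its $F$-length is at most $(1+C\delta)U_k(z,v)+1\leq CWN+1$. An arc from $B$ to the complement of $\Delta^+$ has $F$-length at least $\frac\eta2W(A-2)N$. So if $A=A(M,\eta)$ is large enough, then $\gamma'$ stays in $\Delta^+$ for large $n$. Since $V_k(z,\cdot)$ is a seminorm, we obtain
\[
V_k(z,v)+\eta_kW|\gamma'|\leq(1+C\delta)\big(V_k(z,v)+\eta_kW|v|\big)+1.
\]
Now $V_k(z,v)\leq MW|v|$ and $|v|\le2r$, so $|\gamma'|\leq2(1+C\delta)r+C\sigma^{-2}$. This proves \eqref{eq:straight}, because $r\geq L\to\infty$.

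\smallskip
\emph{Step 3: removing the band.} The metric $F_{k+1}$ vanishes on the smooth cubes which are not active. By \eqref{eq:HJ} with $\lambda=\bar\chi$, we have $F_{k+1}\leq F+(1+\eta)K\chi^2|\cdot|$ everywhere. We integrate along $\gamma$, treat the rough cubes by Lemma~\ref{lem:cover}, and use \eqref{eq:straight} and Lemma~\ref{lem:trace}:
\begin{equation}\label{eq:step3}
D(F_{k+1})-D(F)\leq(1+\eta)K\int\chi^2d\nu'+o(n)\leq(1+\eta)(1+C\delta)\frac{E_k\log n}{2\pi}+o(n).
\end{equation}

We add \eqref{eq:step1} and \eqref{eq:step3} and sum over $k$. Since $\sum_kE_k\log n\leq6\cE(\psi)\log n\leq2\pi\alpha n$,
\[
D(F_K)\leq D(F_0)+\Big((1+\eta)(1+C\delta)+\frac C{\delta^2K}\Big)\alpha n+o(n).
\]
Choose $\delta$ and then $K$ so that the bracket is at most $1+3\eta$. Finally $\ell_K=n$, and $\|\psi^n\|_\infty\to0$ by \eqref{eq:sob}. So for large $n$ the metric $F_K$ is bounded below by the seminorm $V_K(z_0-2\eps,\cdot)$, and $D(F_K)\geq nV_K(z_0-2\eps,x)$.
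\end{proof}

\subsection{Proof of the upper bound in \eqref{eq:LD}}
We may assume that $I_s(x,a)>0$. Fix $\alpha\in(0,I_s(x,a))$ and put $E=\frac\pi3\alpha n/\log n$. By \eqref{eq:dual} there are $\theta>0$ and $\eps\in(0,1/4)$, with $s+3\eps\in J$, such that
\begin{equation}\label{eq:choice}
(1-2\eps)\Phi_\theta(s-11\eps,x)-(1+3\eps)\alpha>\theta a.
\end{equation}
Let $Y=L\Z^3\cap Q(2n^2)$, and write $B_y=Q(y,2L)$ and $\hat s_y=\hat s_{B_y}$ for $y\in Y$. Let $\mathcal R=(s_*+\eps\N)\cap(s_*,s+3\eps]$. For $r\in\mathcal R$, let $A_{y,r}$ be the decreasing event that $B_y$ contains a path whose increment $v$ satisfies $|v|_\infty=L$ and whose passage time is at most $(1-\eps)\mu_r(v)$. We call $y$ \emph{bad} if $A_{y,r}\cap\{\hat s_y\geq r+\eps\}$ occurs for some $r\in\mathcal R$.

\begin{lemma}\label{lem:good}
Outside an event of $\PP^s$-probability at most $\exp(-(\kappa-o(1))E)$, the following hold.
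\begin{itemize}
\item[(i)] Every path from $0$ with passage time at most $an+1$ stays in $Q(n^2)$.
\item[(ii)] At most $nL^{-1.1}$ points of $Y$ are bad.
\item[(iii)] There is a finitely supported $\psi$ with $\cE(\psi)\leq E$ and $\av_{B_y}\psi\geq s-(\hat s_y\vee s_*)-3\eps$ for all $y\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{eq:apriori} with $\beta=0.9$. It shows that (i) fails with probability at most $\exp(-cn^{1.8})$, and, by a union bound over endpoints, that $\PP^r(A_{y,r})\leq\exp(-cL^{0.9})$ for large $n$. If (ii) fails, there are $m=\lceil cnL^{-1.1}\rceil$ bad points which are separated as required in \textbf{C4}. We sum over these points and their levels $r$. Since $L^{0.9}/\log n\to\infty$, the probability that (ii) fails is at most
\[
\big(Cn^6e^{-cL^{0.9}}\big)^m\leq\exp(-cnL^{-0.2})\le\exp\big(-cn/(\log n)^{0.4}\big).
\]

For (iii), call a pair $(y,\lambda)$ with $y\in Y$ and $\lambda\in\eps\N\cap(0,s-s_*]$ a constraint, and say that it is \emph{present} if $\hat s_y\leq s-\lambda$. For a set $\cS$ of constraints, let $\psi_\cS$ minimize $\cE$ subject to $\av_{B_y}\psi\geq\lambda$ for all $(y,\lambda)\in\cS$. Start from $\cS=\varnothing$. As long as $\cE(\psi_\cS)\leq E$ and some present constraint has $\av_{B_y}\psi_\cS<\lambda-\eps$, add this constraint to $\cS$. If $\cS'$ is the new set, then the projection inequality for convex sets and \eqref{eq:sob} give
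\[
\cE(\psi_{\cS'})-\cE(\psi_\cS)\geq\cE(\psi_{\cS'}-\psi_\cS)\geq c\eps^2L.
\]
So the procedure stops with $|\cS|\leq CE/L+1$. The number of sets of this size is at most $\exp(C(E/L+1)\log n)=e^{o(E)}$. By \textbf{C5} and a union bound, the probability that the procedure stops with $\cE(\psi_\cS)>E$ is at most $\exp(-\kappa E+o(E))$.

Otherwise the positive part of $\psi_\cS$ has energy at most $E$, and its average on each $B_y$ is at least $s-(\hat s_y\vee s_*)-2\eps$. A finitely supported approximation of it gives (iii).
\end{proof}

It remains to show that, for large $n$, properties (i)--(iii) imply $d^\omega(0,nx)>an$. Put $z_1=s-s_*$, $z_0=z_1-8\eps$ and
\[
V_0(z,v)=(1-2\eps)\,\theta\,w(z/\eps)^2\,\frac1\eps\int_\eps^{2\eps}\mu_{s_*+(z\wedge z_1)+t}(v)\,dt.
\]
For $z\in[0,z_1]$ the integral lies between $c|v|$ and $C|v|$ and is $C|v|$-Lipschitz in $z$. So $z\partial_z\log V_0$ is bounded on $(0,\infty)$, uniformly in $v\neq0$, and $V_0$ is $M$-regular for some $M$. Choose $\eta\in(0,\eps]$ with $\eta|\cdot|\leq\eps\theta\mu_{s_*+2\eps}$, and let $U_0$ be as in Proposition~\ref{prop:det}. Then $U_0(z,\cdot)=0$ for $z\le0$, and
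\begin{align}
V_0(z,\cdot)&\geq(1-2\eps)\,\theta\mu_{s_*+z-\eps}&&\text{for }z\leq z_1,\label{eq:Vlow}\\
U_0(z,\cdot)&\leq(1-\eps)\,\theta\mu_{s_*+(z\wedge z_1)+2\eps}&&\text{for }z>0.\label{eq:Uup}
\end{align}
Let $F_0$ be the metric of Proposition~\ref{prop:det} for the function $\psi$ in (iii). By that proposition, \eqref{eq:dp} and \eqref{eq:Vlow},
\begin{equation}\label{eq:Dlow}
D(F_0)\geq n\big((1-2\eps)\Phi_\theta(s-11\eps,x)-(1+3\eps)\alpha-o(1)\big).
\end{equation}

Call $y\in Y$ \emph{exceptional} if it is bad, or if $|\psi^L-\av_{B_y}\psi|>\eps$ somewhere on the convex hull of $B_y$. By (ii) and Lemma~\ref{lem:osc} there are $o(n/L)$ exceptional points.

Suppose that $d^\omega(0,nx)\leq an$, and take a lattice path $\gamma$ from $0$ to $nx$ with $t(\gamma)\leq an+1$. Cut it into successive pieces, each stopped when it first reaches $\ell^\infty$-distance $L$ from its starting point, and a last piece of diameter $O(L)$. By (i), each piece lies in some $B_y$. Consider a complete piece $\gamma'$, with increment $v$, for which $y$ is not exceptional. On its chord we have, by (iii),
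\[
z_0-\psi^L\leq(\hat s_y-s_*)_+-4\eps.
\]
If $\hat s_y\leq s_*+4\eps$, the chord has $F_0$-length zero. Otherwise there is $r\in\mathcal R$ with $(\hat s_y-2\eps)\wedge(s+2\eps)\leq r\leq\hat s_y-\eps$. By \eqref{eq:Uup} the chord then has $F_0$-length at most $(1-\eps)\theta\mu_r(v)$, and this is at most $\theta t(\gamma')$ because $y$ is not bad.

We sum over the chords, and treat the hulls of the exceptional boxes by Lemma~\ref{lem:cover}. This gives $D(F_0)\leq\theta an+o(n)$, which contradicts \eqref{eq:choice} and \eqref{eq:Dlow}. Hence $\PP^s(d^\omega(0,nx)\leq an)\leq\exp(-(\kappa-o(1))E)$. Letting $\alpha\uparrow I_s(x,a)$ completes the proof of \eqref{eq:LD}. \qed

\begin{proof}[End of the proof of Theorem~\ref{thm:gen3}]
Only \eqref{eq:LDball} remains. For $|y|=1$ we have $d^\omega(N)\leq d^\omega(0,Ny)+C$. For each $\eps>0$ there is a finite set of unit vectors $y_i$ such that $d^\omega(N)\geq\min_id^\omega(0,Ny_i)-\eps N$ for large $N$. The functions $I_s(y,\cdot)$, $|y|=1$, are convex and uniformly bounded, hence uniformly Lipschitz near $a$. So \eqref{eq:LDball} follows from \eqref{eq:LD}.
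\end{proof}

\section{Examples}\label{sec:ex}

We write $P_x$ for the law of the simple random walk with unit jump rate. Its entrance, return and exit times are $H_S$, $\tilde H_S$ and $T_S$, and $g_S$ is the Green function of the walk killed outside $S$. We write $e_S$ for the equilibrium measure of $S$, $\capa(S)$ for its mass, and $\bar e_S=e_S/\capa(S)$.

We obtain the prefactor in \textbf{C3} by replacing a union bound over vertices with the following observation. A function $Y$ which is harmonic on $Q(y,2R)$ satisfies $\max_{Q(y,R)}|Y|\leq C_0\av_{Q(y,2R)}|Y|$ with $C_0=C_0(d)$. If $Y$ is random, Jensen's inequality gives, for $t\ge0$,
\begin{equation}\label{eq:harm}
\EE\Big[\exp\Big(\frac t{C_0}\max_{Q(y,R)}|Y|\Big)\Big]\leq\max_{z\in Q(y,2R)}\EE\big[e^{t|Y(z)|}\big].
\end{equation}
When proving \textbf{C3} we may assume that $\eta N$ is large, since otherwise the error term can be made larger than one. We put $R=\lfloor\eta N/100\rfloor$.

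\subsection{Gaussian free field}

\begin{prop}\label{prop:GFF}
Let $J=\R$ and let $\PP^s$ be the law of $s-\phi$. Then {\bf C1}--{\bf C3} hold. If $d=3$, then {\bf C4}--{\bf C6} hold with $\kappa=1/2$ and $\hat s_B=\av_B\omega$.
\end{prop}

\begin{proof}
Condition \textbf{C1} is standard. The Cameron--Martin density for the shift $(r-s)P_\cdot(H_{Q(N)}<\infty)$ has second moment $\exp((r-s)^2\capa(Q(N)))$, which gives \textbf{C2}.

For \textbf{C3} we follow \cite{PR}. Let $S_1,S_2$ be the two supports, let $\xi=\EE[\phi\,|\,\phi_{|S_1}]$, and let $\xi'$ be a copy of $\xi$ independent of $\phi$. Then $\phi'=\phi-\xi+\xi'$ is a free field independent of $\phi_{|S_1}$. If $|\xi|,|\xi'|\leq\delta/2$ on $S_2$, then $s+\delta-\phi\geq s-\phi'$ on $S_2$. So the error in \textbf{C3} is at most $2\PP(\max_{S_2}|\xi|>\delta/2)$. Within distance $2R$ of $S_2$, the centered Gaussian field $\xi$ is harmonic and has variance at most $CR^{2-d}$. We cover $S_2$ by $C\eta^{-d}$ boxes of radius $R$ centered in $S_2$ and use \eqref{eq:harm}. This bounds the error by $C\eta^{-d}\exp(-c\delta^2R^{d-2})$.

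Now let $d=3$. For \textbf{C4}, the $i$-th event is contained in $A_i'=\{r_i+\eps-X_i\in A_i\}$, where $X_i=(\phi-\av_{B_i}\phi)_{|B_i}$. Moreover
\[
\PP(A_i')\leq\PP^{r_i}(A_i)+\PP(\av_{B_i}\phi<-\eps)\leq\PP^{r_i}(A_i)+e^{-cL}.
\]
We use the following inequality \cite[Theorem 1(i)]{CDP}. If centered jointly Gaussian vectors $X_i$ satisfy $\Var(\sum_i\langle q_i,X_i\rangle)\leq p\sum_i\Var\langle q_i,X_i\rangle$ for all vectors $q_i$, then $\EE[\prod_i f_i(X_i)]\leq\prod_i\EE[f_i(X_i)^p]^{1/p}$ for all measurable $f_i\geq0$. It suffices to check the hypothesis with an absolute constant $p$, and we may assume that each $q_i$ has sum zero, so that $\langle q_i,X_i\rangle=\langle q_i,\phi\rangle$. Recall that
\begin{equation}\label{eq:var}
\Var\langle q,\phi\rangle=\sup_\psi\big(2\langle q,\psi\rangle-\cE(\psi)\big).
\end{equation}
Given $\psi$, let $\psi_i$ be the product of $\psi-\av_{Q(y_i,3L)}\psi$ with a linear cutoff between $B_i$ and $Q(y_i,2L)^c$. Then $\langle q_i,\psi_i\rangle=\langle q_i,\psi\rangle$. If $M_\eps\geq7$, the boxes $Q(y_i,3L)$ are disjoint, and the Poincar\'e inequality gives $\sum_i\cE(\psi_i)\leq p\,\cE(\psi)$ for an absolute constant $p$. Therefore
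\[
2\sum_i\langle q_i,\psi\rangle-\cE(\psi)\leq\sum_i\big(2\langle q_i,\psi_i\rangle-\cE(\psi_i)/p\big)\leq p\sum_i\Var\langle q_i,\phi\rangle,
\]
as required.

By the Chernoff bound and \eqref{eq:var}, minus the logarithm of the probability in \textbf{C5} is at least $\sup_{q_i\geq0}\inf_\psi(\frac12\cE(\psi)+\sum_iq_i(\lambda_i-\av_{B_i}\psi))$. Lagrange duality gives \textbf{C5}. For \textbf{C6} let $\QQ^\psi$ be the law of $s-\psi-\phi$, whose relative entropy is $\frac12\cE(\psi)$. On a box of fixed size around $y$, this field differs from $s-\psi(y)-\phi$ by a deterministic vector tending to zero.
\end{proof}

\subsection{Random interlacements}
Let $\mathcal L_u=(\mathcal L_{x,u})_{x\in\Z^d}$ be the occupation times of continuous-time random interlacements at level $u$, normalized to have mean $u$.

\begin{prop}\label{prop:RI}
Let $J=(0,\infty)$ and let $\PP^s$ be the law of $\mathcal L_{s^2}$. Then {\bf C1}--{\bf C3} hold. If $d=3$, then {\bf C4}--{\bf C6} hold with $\kappa=1$ and $\hat s_B=(\av_B\omega)^{1/2}$.
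\end{prop}

We first recall the soft local time construction of Popov and Teixeira \cite[Sections 4 and 5]{PT}. Let $S_i\subset U_i$ be finite sets, with the $U_i$ disjoint and non-adjacent, and let $S$ and $U$ be their unions. An excursion is the part of a trajectory between an entrance in $S$ and the next exit from $U$. Trajectories meeting $S$ arrive at rate $\capa(S)$ as $u$ increases, and we list their excursions in order. Given the past, the $k$-th excursion starts according to a law $p_k$. This law is $\bar e_S$ for the first excursion of a trajectory. It is $P_x(X_{H_S}=\cdot\,|\,H_S<\infty)$ if the previous excursion of the same trajectory ended at $x$.

Let $\Pi$ be a Poisson process of pairs (excursion, height), with intensity $\sum_{z\in S}P_z(X_{\cdot\wedge T_U}\in\cdot)\otimes dt$. The interlacements can be constructed so that their excursions up to level $u$ are exactly those points of $\Pi$ whose height is at most $G_u$ evaluated at their starting point. Here
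\[
G_u=\sum_k\xi_kp_k,
\]
the sum runs over the excursions up to level $u$, and the $\xi_k$ are i.i.d.\ standard exponential variables, independent of the excursions and of their grouping into trajectories.

We also perform this construction for each single pair $(S_i,U_i)$. For this we use the points of $\Pi$ starting in $S_i$, and independent randomness for the arrivals and returns. We obtain processes $(\mathcal L^i_v,G^i_v)_{v>0}$, \emph{independent} for different $i$, where $\mathcal L^i_v$ has the law of $\mathcal L_v$ on $S_i$. If $G_u\geq G^i_v$ on $S_i$, then $\mathcal L_u\geq\mathcal L^i_v$ on $S_i$, and the same holds with both inequalities reversed.

We will also use the following standard bound. If $Y$ is a compound Poisson variable with rate at most $\Lambda$, whose jumps $Z$ satisfy $\EE[e^{|Z|/b}]\leq2$, then
\begin{equation}\label{eq:cp}
\EE\big[e^{t|Y-\EE Y|}\big]\leq2\exp(C\Lambda b^2t^2)\qquad\text{for }0\le t\leq1/(2b).
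\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:RI}]
For \textbf{C1} see \cite{Sz10} and \cite[Section 4.3]{AP}. The law in $Q(N)$ depends on $s$ only through the number of trajectories meeting $Q(N)$, which is Poisson with mean $s^2\capa(Q(N))$. The second moment in \textbf{C2} is thus at most $\exp(\capa(Q(N))(r^2-s^2)^2/s^2)$.

\smallskip
\emph{Condition {\bf C3}.} Distances here are $\ell^\infty$-distances. Tile $\Z^d$ by cubes of side $20R$, and let $S_i$ be the union of the tiles meeting the support of $g_i$. Let $U_i$ be the $6R$-neighborhood of $S_i$, let $W$ be the $3R$-neighborhood of $S$, and let $\partial W$ be its outer boundary. For $z\in S$ and $y\in\partial W$ put $q(z,y)=P_z(T_W<\tilde H_S,X_{T_W}=y)$. By path reversal and the Markov property, $p_k(z)=\sum_yq(z,y)h_k(y)$, where
\[
h_k=\frac{P_\cdot(H_S=\infty)}{\capa(S)}\qquad\text{or}\qquad h_k=\frac{g_{S^c}(\cdot,x)}{P_x(H_S<\infty)}\ \text{ with $x\notin U$ adjacent to }U.
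\]
We have $\capa(S)\geq cR^{d-2}$ and $P_x(H_S<\infty)\geq c$. So within distance $2R$ of $\partial W$ each $h_k$ is harmonic and at most $CR^{2-d}$. With $Y=\sum_k\xi_kh_k$ we have $G_u(z)=\sum_yq(z,y)Y(y)$.

Each excursion spends an expected time at least $cR^2$ in $Q(2N)$, while the walk spends an expected total time at most $CN^2$ there. So from any starting point the expected number of excursions is at most $C\eta^{-2}$. By the Markov property this number has exponential tails on the same scale. Hence, within distance $2R$ of $\partial W$, the variables $Y(y)$ satisfy \eqref{eq:cp} with $\Lambda=CN^{d-2}$ and $b=C\eta^{-d}N^{2-d}$. We cover $\partial W$ by $C\eta^{-d}$ boxes of radius $R$ and use \eqref{eq:harm}. For $\delta'\in(0,1]$, outside an event of probability at most $C\eta^{-d}\exp(-c\eta^{2d}\delta'^2N^{d-2})$, we get
\begin{equation}\label{eq:conc}
|G_u(z)-\EE G_u(z)|\leq\delta'\sum_yq(z,y)\qquad\text{for all }z\in S.
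\end{equation}
The same holds for $G^1_u$ on $S_1$ and $G^2_u$ on $S_2$, with the same kernel $q$.

For $z\in S_i$, both $\EE G_u(z)$ and $\EE G_u^i(z)$ are the expected number of excursions starting at $z$. By reversibility this is $uP_z(T_U<\tilde H_S)$. From $y\in\partial W$ the walk reaches the center of its tile, up to distance $R$, before hitting $S$ with probability at least $c$. It has then left $U$. So $P_z(T_U<\tilde H_S)\geq c\sum_yq(z,y)$. If $\delta'$ is a small enough multiple of $\delta$, the three bounds \eqref{eq:conc} therefore imply $G_{(s+\delta)^2}\geq G^i_{s^2}$ on $S_i$ for $i=1,2$. Condition \textbf{C3} follows from the independence of $\mathcal L^1$ and $\mathcal L^2$.

\smallskip
\emph{Condition {\bf C4}.} From now on $d=3$. Take $S_i=B_i$ and $U_i=Q(y_i,M_\eps L/4)$. We use the comparison of entrance laws from \cite{Sz17}: for any $\delta>0$, if $M_\eps$ is large enough, then both $\bar e_S$ and the entrance law in $S$ from any $x\notin U$, conditioned on $B_i$, lie between $(1-\delta)\bar e_{B_i}$ and $(1+\delta)\bar e_{B_i}$. So on $B_i$ each soft local time $G$ lies between $(1-\delta)G(B_i)\bar e_{B_i}$ and $(1+\delta)G(B_i)\bar e_{B_i}$, where $G(B_i)=\sum_{z\in B_i}G(z)$.

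Put $v=r_i^2$ and $v'=(r_i+\eps/2)^2$. The processes $u\mapsto G^i_u(B_i)$ and $u\mapsto L\av_{B_i}\mathcal L^i_u$ are compound Poisson processes with rate $\capa(B_i)\asymp L$. Their jumps have means of order one and exponential tails, uniformly in $L$ and in large $M_\eps$. By \eqref{eq:cp} there is $c_\eps>0$, independent of $\delta$, such that the event
\[
\mathcal G_i=\big\{G^i_{v'}(B_i)\geq(1+c_\eps)G^i_v(B_i),\ \av_{B_i}\mathcal L^i_{v'}<(r_i+\eps)^2\big\}
\]
has probability at least $1-e^{-cL}$ for large $L$. Choose $\delta$ with $(1+\delta)^2\leq(1+c_\eps)(1-\delta)^2$. On $\mathcal G_i$ we then have $G_{s^2}\geq G^i_v$ on all of $B_i$, or $G_{s^2}\leq G^i_{v'}$ on all of $B_i$. In the second case $\hat s_{B_i}<r_i+\eps$. Hence
\[
A_i\cap\{\hat s_{B_i}\geq r_i+\eps\}\subset\{\mathcal L^i_v\in A_i\}\cup\mathcal G_i^c.
\]
The events on the right are independent, and \textbf{C4} follows.

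\smallskip
\emph{Condition {\bf C5}.} Let $V\geq0$ be finitely supported and let $\mathsf G$ be the Green operator. The formula for the Laplace transform in \cite[Theorem 2.1]{Sz12}, which extends to all such $V$ by analyticity, reads
\[
-\log\EE^s\big[e^{-\langle V,\omega\rangle}\big]=s^2\langle V,(I+\mathsf GV)^{-1}1\rangle=\min_\psi\big(\cE(\psi)+\langle V,(s-\psi)^2\rangle\big).
\]
The second equality holds because the minimizer solves $\psi=\mathsf GV(s-\psi)$. We apply the Chernoff bound with $V=\sum_iq_i1_{B_i}/|B_i|$ and optimize over $q_i\geq0$. By Lagrange duality, the probability in \textbf{C5} is at most
\[
\exp\big(-\min\{\cE(\psi):\av_{B_i}\big((s-\psi)^2\big)\leq(s-\lambda_i)^2\ \forall i\}\big).
\]
Duality applies because the constraints are convex and hold strictly when $\psi=s$ on the boxes. By Jensen's inequality they imply $\av_{B_i}\psi\geq\lambda_i$, which gives \textbf{C5}.

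\smallskip
\emph{Condition {\bf C6}.} We use the tilted interlacements of Li and Sznitman \cite[Sections 1 and 2]{LS}, built from the function $h=1-\psi/s$. It takes values in $[r/s,1]$ and equals one outside a finite set. They are the interlacements at level $s^2$ of the walk with conductances $h(y)h(z)/6$ and speed measure $h^2$, and their relative entropy is $s^2\cE(h)=\cE(\psi)$. Let $\QQ^\psi$ be the law of their occupation times.

The conductances are uniformly elliptic, so the Green function of this walk is at most $C/|y-z|$ by \cite{De}. Hence the probability to reach $Q(y,R)$ from outside $Q(y,R')$ tends to zero as $R'\to\infty$, uniformly in $y$ and $\psi$. For fixed $R'$, we have $h/h(y)\to1$ uniformly on $Q(y,R'+1)$ as the gradient of $\psi$ tends to zero. It follows that the tilted equilibrium measure of $Q(y,R)$ differs from $h(y)^2e_{Q(y,R)}$ by $o(1)$. Also, with probability $1-o(1)$, a tilted walk and a simple walk started at the same point of $Q(y,R)$ can be coupled to leave the same occupation times in that box. Since $sh(y)=s-\psi(y)$, this proves \textbf{C6}.
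\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
Both models correspond to $f=1_{(0,\infty)}$ in Propositions~\ref{prop:GFF} and~\ref{prop:RI}. As recalled in the introduction, $\mu_s=0$ for $s<s_*$ and $\mu_s\neq0$ for $s>s_*$ by \cite{AP,DGRS,DGRST}. So $s_*$ agrees with the parameter in Theorem~\ref{thm:gen3}, and Theorem~\ref{thm:B} follows. Theorem~\ref{thm:gen} gives the continuity of $s\mapsto\mu_s(x)$, and hence $\mu_{s_*}=0$.

Finally let $d\geq4$ and $0<a<\mu_s(x)$. By the triangle inequality and the FKG inequality, see \cite{Pi} and \cite[Theorem 3.1]{Te}, the positive sequence $\PP^s(d^\omega(0,nx)\leq an)$ is supermultiplicative. So the limit in Theorem~\ref{thm:A} exists and is finite. It is positive by \eqref{eq:apriori} with $\beta=1$. \qed

\end{document}
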